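# Almost Einstein manifolds with almost nonnegative isotropic curvature: a classification under integral pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify closed $n$-manifolds whose trace-free Ricci curvature and negative isotropic curvature are small in $L^p$, $p>n/2$, relative to the full curvature tensor. No pointwise curvature bound and no bound on volume or diameter is assumed. Such manifolds need not be diffeomorphic to locally symmetric spaces: they are slightly twisted biquotient deformations of them. New examples occur exactly in dimensions $n=5$ and $n\ge7$. The theorem fails for every $p<n/2$. For $p=n/2$ it holds when the pinching is measured against the Yamabe constant.

## 1. Introduction

Unless stated otherwise, manifolds are closed, connected and of dimension $n\ge4$. Write $s$ for the scalar curvature and $Z=\mathrm{Ric}-\frac sn g$. Let $K^{\rm iso}$ be the minimum of
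$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$$
over the orthonormal four-frames at a point. Define the *defect*
$$E=|Z|+\max(0,-K^{\rm iso}).$$
With $2^*=\frac{2n}{n-2}$, the Yamabe constant is
$$Y=\inf_{u\neq0}\ \|u\|_{2^*}^{-2}\int \Big(\tfrac{4(n-1)}{n-2}|\nabla u|^2+su^2\Big).$$

### Known results

Brendle [B1] proved that $E\equiv0$ implies local symmetry; the case $n=4$ is due to Micallef and Wang [MW]. Seshadri [S1] proved that a simply connected manifold with
$$K^{\rm iso}\ge0,\qquad 0<l\le s\le L,\qquad |Z|\le\varepsilon(l,L,n)$$
is diffeomorphic to a symmetric space of compact type.

Under the exact condition $K^{\rm iso}\ge0$, more is now known. Simply connected manifolds with $K^{\rm iso}>0$ are diffeomorphic to spheres. This was completed in all dimensions by Brendle and Tsiamis [BT], following [H, CZ, B2, Ch, Cho, CW]. Together with the structure theory of [MW, S2, B1], it shows that $\mathrm{Ric}>0$ can replace Seshadri's bounds on $s$ and $Z$. These results give no information once the sign condition is relaxed. For example, for any $N$, the product $S^2\times N$ has metrics with $s\approx2$ and $K^{\rm iso}\ge-\varepsilon$.

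Related pinching theorems assume pointwise control. Min-Oo and Ruh [MR] treat pointwise pinching around an irreducible compact symmetric space. Gao's $L^{n/2}$ sphere theorem [Ga] assumes lower bounds on Ricci curvature and injectivity radius. A recent four-dimensional $L^2$ gap theorem for $Z$ [OA] assumes nonnegative sectional curvature.

### New results

Let $X$ be a simply connected symmetric space of compact type, normalized so that $\mathrm{Ric}=g$. There are finitely many in each dimension. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of its isometry algebra. Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, with the bi-invariant metric given by $-\frac12$ times the Killing form. The action $(a,b)\cdot x=axb^{-1}$ identifies the Lie algebra of $\mathrm{Isom}(G)$ with $\mathfrak g\oplus\mathfrak g$.

**Definition.** Let $\varphi:\mathfrak k\to\mathfrak g$ be a homomorphism vanishing on $[\mathfrak k,\mathfrak k]$. Suppose that a closed subgroup $L\subset\mathrm{Isom}(G)$ acts freely and has Lie algebra $\{(\varphi(A),A):A\in\mathfrak k\}$. We call $G/L$ a *twisted symmetric space* of *slope* $\|\varphi\|$.

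If $\varphi=0$, then $G/L$ is a locally symmetric space covered by $X$.

**Theorem A.** *Let $n\ge4$ and $\eta>0$. Let $n/2<p<\infty$, or let $n=4$ and $p=2$. There is $\varepsilon=\varepsilon(n,p,\eta)>0$ such that if $(M^n,g)$ satisfies either*
$$\text{(a)}\quad \|E\|_{L^p}<\varepsilon\,\|\mathrm{Rm}\|_{L^p}\qquad\text{or}\qquad\text{(b)}\quad\|E\|_{L^{n/2}}<\varepsilon\,Y,$$
*then $M$ is diffeomorphic to a twisted symmetric space of slope at most $\eta$.*

*If in addition $n\in\{4,6\}$, or $\chi(M)\ne0$, or $\pi_2(M)$ is finite, then $M$ is diffeomorphic to a locally symmetric space of compact type.*

The class of spaces, the list of dimensions and the threshold $n/2$ are all optimal.

**Theorem B.**

1. *A twisted symmetric space of slope $\eta\le\eta_0(n)$ satisfies $|\mathrm{Ric}-g|+E\le C(n)\eta$ pointwise. Hence, for $p>n/2$, a manifold has $\inf_g\|E\|_p/\|\mathrm{Rm}\|_p=0$ if and only if it is diffeomorphic to twisted symmetric spaces of arbitrarily small slope.*
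2. *Let $n=5$ or $n\ge7$, and let $\varepsilon>0$. There is a simply connected $(M^n,g)$ with $|\mathrm{Ric}-g|\le\varepsilon$ and curvature operator $\ge-\varepsilon$ that is not homotopy equivalent to a compact symmetric space. For $n=7$ and $n\ge9$, infinitely many homotopy types occur, even with $\mathrm{Ric}=g$.*
3. *For $1\le p<n/2$, every closed $n$-manifold has $\inf_g\|E\|_p/\|\mathrm{Rm}\|_p=0$.*

Thus all of Seshadri's hypotheses (simple connectivity, the sign condition, both scalar curvature bounds and the pointwise pinching) are replaced by one scale-invariant integral inequality. His theorem is recovered at the end of §6. Theorem B(2) shows that his conclusion must be enlarged as soon as the sign condition is relaxed, even for Einstein metrics.

Our $\varepsilon$ is not effective. We do not decide whether (a) suffices for $p=n/2$ when $n\ge5$.

The proof has four steps. In §3 we reduce (a) to (b). In §4 Ricci flow turns (b) into pointwise pinching. In §5 we show that the curvature is then almost parallel, even under collapse. In §6 we identify the manifold.

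The letters $C,c$ denote positive constants depending only on $n$ and $p$. We often omit the index of a sequence.

## 2. The defect

The algebraic curvature tensors with $E=0$ form a closed convex $O(n)$-invariant cone $\mathcal C$. Let $d$ be the distance to $\mathcal C$. Then
$$cE\le d\le CE,\qquad |\mathrm{Rm}|\le C(s_++E),\qquad \mathrm{Ric}\ge-CE\,g.\tag{1}$$

Indeed, $E$ is Lipschitz and vanishes on $\mathcal C$, so $E\le Cd$. Removing the $Z$-component of a tensor and adding $CE$ times the curvature tensor of the unit sphere gives an element of $\mathcal C$, so $d\le CE$. On $\mathcal C\setminus\{0\}$ we have $s>0$ [MW, Proposition 2.5]. Hence $|\mathrm{Rm}|\le Cs$ and $\mathrm{Ric}\ge0$ on $\mathcal C$. Comparison with the nearest point of $\mathcal C$ gives the remaining inequalities.

## 3. Controlling the Yamabe constant

**Proposition 1.** *Let $p$ be as in Theorem A. If $\|E\|_p/\|\mathrm{Rm}\|_p\to0$ along a sequence of $n$-manifolds, then eventually $Y>0$, and $\|E\|_{n/2}/Y\to0$.*

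By (1), we have $s_+\not\equiv0$ and $\|E\|_p\le\varepsilon\|s_+\|_p$ with $0<\varepsilon\to0$.

For $n=4$ and $p=2$ we use an argument of Gursky [Gu]. By Chern–Gauss–Bonnet, $\int(s^2-12|Z|^2)$ is conformally invariant. Evaluating it on a Yamabe minimizer gives $Y^2\ge(1-o(1))\|s\|_2^2$. Also $Y\ge-\|s_-\|_2=-o(\|s\|_2)$. Therefore $Y\ge(1-o(1))\|s\|_2$, as required.

For the rest of this section, $p>n/2$.

### Step 1. Choice of scale

Fix $q\in(n/2,p)$, so that $q>2$, and put $\Phi(t)=\min(t^q,t^{p+1})$. Since $\int_0^\infty\lambda^{p-1}\Phi(t/\lambda)\,d\lambda=Ct^p$,
$$\int_0^\infty\!\lambda^{p-1}\!\int_M\big[\Phi(s_+/\lambda)+\varepsilon^{-p}\Phi(E/\lambda)\big]\,d\lambda\le C\int_0^\infty\!\lambda^{p-1}\,\mathrm{vol}\{s>\lambda\}\,d\lambda .$$
So for some $\lambda$ with $\mathrm{vol}\{s>\lambda\}>0$, the inner integral is at most $2C\,\mathrm{vol}\{s>\lambda\}$. Rescale the metric so that $\lambda=1$. With $V=\mathrm{vol}\{s>1\}>0$, we get
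$$\int\Phi(s_+)\le CV,\qquad \int\Phi(E)=o(V).\tag{2}$$
We will also use that, for every $a>0$,
$$E^r\le a^r+C(a)\Phi(E)\qquad(r=2,\,q).\tag{3}$$

### Step 2. An almost-Schur estimate

We localize the $L^2$ argument of De Lellis and Topping [DT] by means of an obstacle problem. Let $f=\min(s,1)-\frac12$, and let $v$ minimize $\int(|\nabla v|^2+v^2-2fv)$ among nonnegative $W^{1,2}$ functions. Put $\Omega=\{v>0\}$.

By the standard theory [KS, Chapter IV], $v\in W^{2,r}$ for all $r<\infty$, and $0\le v\le\frac12$. On $\Omega$ the function $v$ is $C^2$ and satisfies $\Delta v=v-f$. Off $\Omega$ we have $\nabla v=0$, and almost everywhere $\nabla^2v=0$ and $f\le0$.

Integrating $\Delta v$ gives $\int_\Omega f=\int v\ge0$. Since $f\le s-\frac12$,
$$\tfrac14\mathrm{vol}\,\Omega\le\int(s-\tfrac14)_+\le CV.$$
By (2) and (3), the quantity $e=\|E\|_{L^2(\Omega)}$ therefore satisfies $e^2=o(V)$.

We have $f=s-\frac12-(s-1)_+$, and $\Delta v\le0$ almost everywhere on $\{s>1\}$. Using $\operatorname{div}Z=\frac{n-2}{2n}ds$, we obtain
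$$\int\big((\Delta v)^2+|\nabla v|^2\big)=-\int f\Delta v\le-\int s\Delta v=-\tfrac{2n}{n-2}\int\langle Z,\nabla^2v\rangle\le Ce\|\nabla^2v\|_2.$$
Integrating $\operatorname{div}(v|\nabla v|^2\nabla v)$ gives $\|\nabla v\|_4^2\le C\|v\|_\infty\|\nabla^2v\|_2$. By Bochner's formula and (1),
$$\|\nabla^2v\|_2^2\le\|\Delta v\|_2^2+Ce\|\nabla v\|_4^2\le Ce\|\nabla^2v\|_2.$$
Consequently
$$\int\big((\Delta v)^2+|\nabla v|^2\big)\le Ce^2=o(V).\tag{4}$$

Set
$$A=\{s>1,\ v>\tfrac38\},\qquad b=(|\nabla v|+|\Delta v|+E)\,1_\Omega.$$
Almost everywhere on $\{s>1\}\setminus A$ we have $\Delta v=v-\frac12\le-\frac18$. So (4) and Cauchy–Schwarz give
$$\mathrm{vol}\,A=(1-o(1))V,\qquad\int b=o(V).\tag{5}$$

### Step 3. A diameter bound

Put $D=10n$. We claim that *every minimizing segment $\gamma$ of length $D$ ending in $A$ has $\int_\gamma b\ge\frac14$.*

Otherwise $v>\frac18$ along $\gamma$, so $\gamma\subset\Omega$. On $\Omega$ we have $s\ge f+\frac12\ge\frac12-|\Delta v|$, hence $\mathrm{Ric}\ge\frac1{2n}-b$. The second variation formula with test function $\sin(\pi t/D)$ then gives
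$$\frac{(n-1)\pi^2}{2D}\ge\frac D{4n}-\frac14,$$
which is false. This proves the claim.

Fix $y\in M$, and let $J(t,\theta)$ be the volume density in polar coordinates about $y$. Put $\psi=(\partial_t\log J-(n-1)\coth t)_+$. Let $\rho$ be the negative part of the least eigenvalue of $\mathrm{Ric}+(n-1)g$. By (1), $\rho^q\le C\Phi(E)$.

As in Petersen–Wei [PW], the Riccati inequality gives
$$\partial_t(\psi^{2q-1}J)\le\Big((2q-1)\rho\,\psi^{2q-2}-\frac{2q-n}{n-1}\psi^{2q}\Big)J.$$
Integration and Hölder's inequality show that, along each minimizing ray,
$$\int_0^r\psi^{2q}J\,dt\le C\int_0^r\Phi(E)J\,dt.\tag{6}$$

For $t\ge1$ we have $\partial_tJ\le(C+\psi^{2q})J$. Put $D_1=D+1$. If $t\ge D_1$ is less than the cut distance and $\exp_y(t\theta)\in A$, the claim gives
$$J(t)\le C\Big(\min_{[t-D,t]}J+\int_{t-D}^t\psi^{2q}J\Big)\le C\int_{t-D}^t(b+\psi^{2q})J.$$
Let $W$ be measurable and star-shaped about $y$, meaning that it contains the minimizing segments from $y$ to its points. Integrating in $t$ and $\theta$ and using (6), we get
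$$\mathrm{vol}\big((A\cap W)\setminus B(y,D_1)\big)\le C\int_W(b+\Phi(E)).\tag{7}$$

Suppose that $\operatorname{diam}M>4D_1$. Following Aubry [Au], partition $M$ into the Voronoi cells of a maximal $10D_1$-separated set, breaking ties by a fixed ordering of the centres. The cell $T$ with centre $x$ is star-shaped about $x$ and contains $B(x,5D_1)$. Choose $y$ at distance $2D_1$ from $x$. Then
$$B(x,D_1)\subset B(y,3D_1)\setminus B(y,D_1),\qquad B(y,3D_1)\subset T.$$
Apply (7) to $T$ with centre $x$, and to $B(y,3D_1)$ with centre $y$. Adding the results gives
$$\mathrm{vol}(A\cap T)\le C\int_T(b+\Phi(E)).$$
Summing over the cells contradicts (2) and (5). Thus eventually $\operatorname{diam}M\le4D_1$.

### Step 4. The Sobolev inequality

In this step $\|\cdot\|_r^*$ denotes the volume-normalized norm, and a bar denotes the mean. By (2) and (3), $\|E\|_q^*\to0$.

Petersen and Sprouse [PS] (see also [DWZ, §2.2]) proved that a diameter bound and smallness of $\|\mathrm{Ric}_-\|_q^*$, with $q>n/2$, bound the normalized $n$-dimensional isoperimetric constant. Hence
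$$\|u-\bar u\|_{2^*}^*\le C\|\nabla u\|_2^*.\tag{8}$$
Apply this to $v$. By (4), $\int(v-\bar v)^2=o(V)$. Since $v>\frac38$ on $A$, eventually $\bar v\ge\frac14$. Thus $\mathrm{vol}\,M\le4\int v\le CV$.

For every $u$ we have $V\bar u^2\le2\int s_+u^2+2\int(u-\bar u)^2$. With (8), this yields
$$c\,(\mathrm{vol}\,M)^{2/n}\|u\|_{2^*}^2\le\int(|\nabla u|^2+s_+u^2).$$
Finally, $\|s_-\|_{n/2}\le C\|E\|_{n/2}=o\big((\mathrm{vol}\,M)^{2/n}\big)$. By Hölder's inequality, $Y\ge c\,(\mathrm{vol}\,M)^{2/n}$, and Proposition 1 follows. ∎

## 4. Smoothing

**Proposition 2.** *Suppose that $(M_i,g_i)$ satisfy $Y>0$ and $\|E\|_{n/2}/Y\to0$. For large $i$ there are metrics $\hat g_i$ on $M_i$ with*
$$\sup\big(|\mathrm{Ric}-\hat g_i|+E\big)\to0,\qquad|\nabla^j\mathrm{Rm}|\le C_j\quad(j\ge0).\tag{9}$$

*Proof.* Put $m=n/2\ge2$, and run Ricci flow from $g=g_i$. In this proof all integrals and norms use the measure $d\nu=Y^{-m}d\mathrm{vol}_{g(t)}$, where $Y$ is the Yamabe constant at time zero. Thus at time zero $\|E\|_m\to0$. Testing the definition of $Y$ with $u=1$ gives $\|s_+\|_m\ge1$.

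**Step 1. A Sobolev inequality along the flow.** We follow Zhang [Zh] and Ye [Ye]. Put $F(u)=\int(4|\nabla u|^2+su^2)$. At time zero, the definition of $Y$ and $\|s_-\|_m\to0$ give $\|u\|_{2^*}^2\le2F(u)$. By Jensen's inequality, for $\|u\|_2=1$ and all $\tau>0$,
$$\int u^2\log u^2\le m\log(2F(u))\le\tau F(u)-m\log\tau+C.$$

Perelman's monotonicity $\mu(g(t),\tau)\ge\mu(g(0),\tau+t)$ [Pe] shows that the inequality between the outer terms persists for all $\tau>0$, with the same $C$. (The constant factor in $\nu$ only shifts $\mu$ by a constant.) It remains true with $s_+$ in place of $s$. For a Dirichlet form, such a family of logarithmic Sobolev inequalities implies a Sobolev inequality [Da, §§2.2, 2.4]. So at all times
$$\|u\|_{2^*}^2\le C\int(|\nabla u|^2+s_+u^2).\tag{10}$$
The usual iteration of (10) with cutoffs on concentric balls gives
$$\nu(B(x,r))\ge cr^n\quad\text{whenever }\sup|\mathrm{Rm}|\le r^{-2}.\tag{11}$$

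**Step 2. An energy estimate.** Let $\delta=\delta(n)\in(0,1)$ be small, to be fixed below. Rescale the initial metric so that $\|(s-1)_+\|_m=\delta$. This is possible because $\|s_+\|_m\ge1$ is scale invariant.

Choose $\Lambda=\Lambda_i\to\infty$ such that initially $\Lambda\|(|Z|^2+d^2)^{1/2}\|_m\le\delta$. For $t\le1$ define
$$k(t)=(1-2t/n)^{-1}\in[1,2],\qquad\sigma=(s-k)_+,$$
$$w=\big(\sigma^2+\Lambda^2|Z|^2+\Lambda^2d^2\big)^{1/2},\qquad \mathcal G=|\nabla\sigma|^2+\Lambda^2|\nabla Z|^2+\Lambda^2|\nabla d|^2.$$
Then $\|w(0)\|_m\le2\delta$ and $|\nabla w|^2\le\mathcal G$. By (1), $|\mathrm{Rm}|\le C(1+w)$.

In evolving orthonormal frames, $(\partial_t-\Delta)R=Q(R)$, where $Q$ is Hamilton's quadratic term. The ODE $R'=Q(R)$ preserves $\mathcal C$, since it preserves both the Einstein condition and nonnegative isotropic curvature [BS1, Ng]. If $R_*$ is the point of $\mathcal C$ nearest to $R$, then
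$$\langle R-R_*,Q(R_*)\rangle\le0,\qquad |Q(R)-Q(R_*)|\le C|R|\,d.$$
Since $d$ is convex, it follows that $(\partial_t-\Delta)d\le C|\mathrm{Rm}|\,d$ weakly. We also have
$$|(\partial_t-\Delta)Z|\le C|\mathrm{Rm}||Z|,\qquad(\partial_t-\Delta)(s-k)=2|Z|^2+\tfrac2n(s^2-k^2).\tag{12}$$
Together these give, weakly,
$$(\partial_t-\Delta)w^2\le-2\mathcal G+C(1+w)w^2.$$

Multiply by $\frac m2(w^2+a)^{m/2-1}$, integrate, and let $a\downarrow0$. The term from integration by parts has the favourable sign because $m\ge2$. With $\mathcal D=\int w^{m-2}\mathcal G$, we get
$$\frac d{dt}\int w^m+m\mathcal D\le C\int(w^m+w^{m+1}).$$
By Hölder's inequality, (10), and $s_+\le2+w$,
$$\int w^{m+1}\le\|w\|_m\|w^{m/2}\|_{2^*}^2\le C\|w\|_m\Big(\mathcal D+\int w^m+\int w^{m+1}\Big).$$
So $\frac d{dt}\int w^m+\mathcal D\le C\int w^m$ as long as $\|w\|_m$ stays below a dimensional constant. For small $\delta$, a continuity argument gives
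$$\int w(t)^m+\int_0^t\mathcal D\,dt'\le C\delta^m\tag{13}$$
for all $t\le1$ in the interval of existence.

**Step 3. The flow exists up to a time $t_0=t_0(n)$, with $|\mathrm{Rm}|\le1/t$.** Otherwise there is a first time $t\le t_0$ at which $\max|\mathrm{Rm}|=1/t$. By Shi's estimates, $|\mathrm{Rm}|\ge1/(2t)$ on a ball of radius $c\sqrt t$. If $t_0$ is small, then $w\ge c/t$ on this ball, and (11) gives $\|w\|_m\ge c$. Neither $t_0$ nor $c$ depends on $\delta$. We now fix $\delta$ so small that this contradicts (13).

**Step 4. The scalar curvature does not dissipate.** Since $m=n/2$, equation (12) and $\partial_t\,d\nu=-s\,d\nu$ give
$$\frac d{dt}\int\sigma^m\ge-m(m-1)\int\sigma^{m-2}|\nabla\sigma|^2+\int\big((s+k)-s\big)\sigma^m\ge-C\Lambda^{-2}\mathcal D.$$
The last inequality uses $\sigma\le w$ and $|\nabla s|\le C|\nabla Z|$, which follows from the Bianchi identity. By (13),
$$\int\sigma(t_0)^m\ge(1-C\Lambda^{-2})\,\delta^m>0$$
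for large $i$. Hence $\max s(t_0)>1$.

**Step 5. Conclusion.** At time $t_0$, Shi's estimates bound all derivatives of curvature. In particular $d$ is uniformly Lipschitz. Since $\|d\|_m\le C/\Lambda$, (11) implies $\sup d\to0$. Interpolation along geodesics gives $\sup|\nabla Z|\to0$, so $\sup|\nabla s|\to0$.

Myers' argument, applied to geodesics from a point where $s>1$, now bounds the diameter. Thus $s$ is uniformly close to a constant in $[1,C]$. A bounded rescaling of $g(t_0)$ satisfies (9). ∎

## 5. The curvature is almost parallel

The metrics in (9) may collapse, so we need a version of Brendle's theorem for incomplete local limits. The proof follows the strategy of [B1]. An argument of Wilking [Wi] lets us treat all holonomy groups at once.

**Lemma 3.** *Let $N$ be a finite disjoint union of open balls, with a possibly incomplete metric satisfying $\mathrm{Ric}=g$ and $K^{\rm iso}\ge0$. Suppose there is a compact set $N_0\subset N$ such that every point of $N$ is carried into $N_0$ by an isometry between open subsets of $N$. Then $\nabla\mathrm{Rm}=0$.*

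*Proof.* We use standard facts on holonomy from [Be, Chapters 5, 10, 14]. Einstein metrics are analytic, so the holonomy group of each ball equals the local holonomy group at any of its points. Locally the metric is a product of irreducible factors, none of them flat.

Suppose some factor is not locally symmetric. Its dimension $k$ is at least four. By the holonomy classification, which is local, its holonomy group $H$ is $SO(k)$, $U(k/2)$, or $Sp(k/4)Sp(1)$ with $k\ge8$. Let $\mathfrak h$ be the Lie algebra of $H$.

Write the curvature tensor of the factor as $R=R^0+W$. Here $R^0$ is the parallel tensor modelled on the sphere, complex projective space or quaternionic projective space with $\mathrm{Ric}=g$, and $W$ is Ricci-flat. For all real $a$,
$$Q(aR^0+W)=2a^2R^0+Q(W).\tag{14}$$
For the real and quaternionic cases, see [B1, proof of Theorem 16, and Proposition 10]. In the Kähler case, $Q$ is a multiple of
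$$R_{i\bar jp\bar q}R_{q\bar pk\bar l}+R_{i\bar lp\bar q}R_{q\bar pk\bar j}-R_{i\bar pk\bar q}R_{p\bar jq\bar l},$$
and the cross terms between $\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$ and $W$ sum to $2W+2W-4W=0$.

The Einstein identity $\Delta R+Q(R)=2R$ therefore becomes
$$\Delta W+Q(W)=2W.\tag{15}$$

Let $S\subset\mathfrak h_{\mathbb C}$ be the set of unit long-root vectors of $\mathfrak{so}(k)$, $\mathfrak{su}(k/2)$ or $\mathfrak{sp}(k/4)$, respectively. Up to scale its elements are:

- $z\wedge z'$, where $z,z'$ span an isotropic plane;
- $z\wedge\overline{z'}$, where $z,z'$ are Hermitian-orthogonal vectors of type $(1,0)$;
- $(e\otimes h_1)\wedge(e\otimes h_2)$, where the complexified tangent space is $\mathbb C^{k/2}\otimes\mathbb C^2$ and $h_1,h_2$ is a basis of $\mathbb C^2$.

All of these represent isotropic planes, so $R(\xi,\bar\xi)\ge0$ for $\xi\in S$. The set $S$ is one $H$-orbit (two for $SO(4)$), and the cone over it is invariant under $H_{\mathbb C}$. On $S$, $R^0(\xi,\bar\xi)$ equals a positive constant $c_0$.

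The mean of $W(\xi,\bar\xi)$ over each orbit is zero, since $W$ is trace-free on the corresponding simple ideal. If $W(\xi,\bar\xi)$ vanishes on $S$, then $W=0$ by polarization and $\mathrm{Ric}(W)=0$.

Let $\mu$ be the supremum of $-W(\xi,\bar\xi)/c_0$ over all points, all nonsymmetric factors and all $\xi\in S$. The corresponding pointwise maximum is continuous and invariant under local isometries. So $\mu$ is attained, at some point of $N_0$ and some $\xi$. By the preceding remarks, $0<\mu\le1$.

Suppose $\mu=1$. Then $R(\xi,\bar\xi)=0$. On an Einstein manifold with $K^{\rm iso}\ge0$, the frames of zero isotropic curvature are invariant under parallel transport ([BS2]; [B1, Proposition 4]). The proof of this fact applies Bony's maximum principle on relatively compact open subsets of the frame bundle, so it needs no completeness. It follows that $R(\xi',\bar\xi')=0$ on the whole $H$-orbit of $\xi$. But the mean over that orbit is $c_0>0$. Hence $\mu<1$.

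The Hermitian form $T=\mu R^0+W$ is nonnegative on $S$ and vanishes at $\xi$. For $x\in\mathfrak h_{\mathbb C}$, evaluate it on $\exp(z\,\mathrm{ad}_x)\xi$ and apply $\partial_z\partial_{\bar z}$ at $z=0$. This shows that $T\ge0$ on the image of $\mathrm{ad}_\xi$. By conjugation, $T\ge0$ on the image of $\mathrm{ad}_\xi^*=-\mathrm{ad}_{\bar\xi}$ as well.

The operator $\mathrm{ad}_\xi^*\,T\,\mathrm{ad}_\xi$ is thus nonnegative, and $T$ is nonnegative on its image. So $\operatorname{tr}(\mathrm{ad}_\xi^*\,T\,\mathrm{ad}_\xi\,T)\ge0$. Since $Q(T)(\xi,\bar\xi)$ is a positive combination of this trace and $|T\xi|^2$ [Wi], it is nonnegative. By (14),
$$Q(W)(\xi,\bar\xi)\ge-2\mu^2c_0.$$
At our extremal point, $(\Delta W)(\xi,\bar\xi)\ge0$. Now (15) gives $-2\mu c_0\ge-2\mu^2c_0$, which contradicts $0<\mu<1$. ∎

**Proposition 4.** *Suppose that $(M_i,\hat g_i)$ satisfy (9). After passing to a subsequence, $\sup|\nabla^j\mathrm{Rm}|\to0$ for all $j\ge1$. Moreover, $\mathrm{Rm}$ approaches uniformly the $O(n)$-orbit of the curvature tensor $R_X$ of a single simply connected symmetric space $X$ with $\mathrm{Ric}=g$.*

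*Proof.* Fix a small $r>0$. By Myers and Bishop–Gromov, $M_i$ is covered by a fixed number of balls of radius $r/10$. Pull the metric back to $B_r\subset\mathbb R^n$ by the exponential maps at their centres. By (9), a subsequence of these pullbacks converges smoothly. Let $N$ be the disjoint union of the limit balls, and let $N_0$ be the union of the closed concentric balls of radius $r/10$.

Given $z\in N$, its image in $M_i$ is also the image of some $z_i\in N_0$. The $i$-th pulled-back metrics near $z$ and $z_i$ are isometric, since in normal coordinates both equal the pullback at the common image point. These isometries are defined on balls of radius independent of $i$. A subsequential limit is a local isometry of $N$ taking $z$ into $N_0$.

By Lemma 3, $N$ is locally symmetric. Since $N_0$ maps onto each $M_i$, the derivatives of curvature tend to zero uniformly. Likewise, $\mathrm{Rm}$ approaches the finite union of the orbits $O(n)R_X$. As $M_i$ is connected, a subsequence approaches a single orbit. ∎

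## 6. Proof of Theorem A

Suppose the theorem fails, and take a sequence of counterexamples with $\varepsilon\to0$. By Propositions 1, 2 and 4, we may assume that they carry metrics as in Proposition 4. We show that the conclusions of the theorem hold along a subsequence. Although $M_i$ may collapse, a suitable principal bundle over it does not.

**Step 1. An almost flat Cartan connection.** This construction follows [MR]. Let $K\subset O(n)$ be the stabilizer of $R_X$. It is the full isotropy group of $X$, has Lie algebra $\mathfrak k$, and acts on $\mathfrak g=\mathfrak k\oplus\mathbb R^n$ by automorphisms.

On the orthonormal frame bundle of $M_i$, compose $\mathrm{Rm}$ with the nearest-point projection to $O(n)R_X$. This gives an equivariant map $\Pi_i$, all of whose covariant derivatives tend to zero. Let $P_i$ be a component of $\Pi_i^{-1}(R_X)$. It is a principal bundle over $M_i$ whose structure group $K_i$ is open in $K$.

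On $P_i$, split the Levi-Civita form as $\alpha+\beta$ according to $\mathfrak{so}(n)=\mathfrak k\oplus\mathfrak k^\perp$. Let $\theta$ be the solder form. The map $\Pi_i$ is constant on $P_i$, and $A\mapsto A\cdot R_X$ is injective on $\mathfrak k^\perp$. So $\beta$ is a fixed linear function of $\nabla\Pi_i$, and it tends to zero with all derivatives.

The form $\omega_i=\alpha+\theta$ is a $\mathfrak g$-valued coframe on $P_i$. The structure equations give
$$d\omega_i+\tfrac12[\omega_i,\omega_i]=\big((\mathrm{Rm}-R_X)(\theta,\theta)-\tfrac12[\beta,\beta]\big)_{\mathfrak k}-\beta\wedge\theta.$$
Thus the structure functions of $\omega_i$ converge, with all derivatives, to the structure constants of $\mathfrak g$. The metric $h_i=\langle\omega_i,\omega_i\rangle$ is $K_i$-invariant. In this coframe its curvature tensor converges uniformly, with all derivatives, to that of $G$.

**Step 2. The universal cover $\tilde P_i$ does not collapse.** The group $G$ has positive Ricci curvature, so $\tilde P_i$ is compact with uniformly bounded diameter.

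The curvature operator of $G$ is nonnegative, with image $\mathrm{ad}(\mathfrak g)$. Hence its Bochner curvature term on two-forms is nonnegative and vanishes only on $\mathrm{ad}(\mathfrak g)$-invariant forms. There are no nonzero such forms, since $\mathfrak g$ is semisimple. The term is therefore positive definite on $G$, and so also on $\tilde P_i$ for large $i$. It follows that $b_2(\tilde P_i)=0$, so $\pi_2(\tilde P_i)$ is finite.

Petrunin and Tuschmann [PT] proved that a closed simply connected manifold with finite $\pi_2$, $\sec\le1$ and $\mathrm{Ric}\ge a>0$ has injectivity radius bounded below in terms of $a$ and the dimension. By Cheeger–Gromov compactness, a subsequence of $(\tilde P_i,h_i,\omega_i)$ converges smoothly on a fixed closed simply connected manifold.

The limit coframe satisfies the Maurer–Cartan equation. Its developing map to $G$ is a local isometry, hence a diffeomorphism. We may therefore assume that $\tilde P_i=G$ and that $\omega_i$ converges to the left Maurer–Cartan form.

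**Step 3. The group action.** Let $L_i$ be the group of all lifts to $\tilde P_i$ of elements of $K_i$. It is compact, acts freely and $h_i$-isometrically, and has quotient $M_i$.

By Ebin's slice theorem [Eb], the isometry group of a metric sufficiently close to a given one can be conjugated into the isometry group of the latter by a diffeomorphism close to the identity. So we may assume that $L_i\subset\mathrm{Isom}(G)$.

The fundamental vector fields $\omega_i^{-1}(A)$, $A\in\mathfrak k$, converge to left-invariant fields. Therefore the Lie algebra of $L_i$ is the image of a homomorphism
$$(\varphi_i,\iota_i):\mathfrak k\to\mathfrak g\oplus\mathfrak g,\qquad\varphi_i\to0,\quad\iota_i\to\text{inclusion}.$$

Write $\mathfrak k=\mathfrak k'\oplus\mathfrak z$, with $\mathfrak k'=[\mathfrak k,\mathfrak k]$ semisimple and $\mathfrak z$ central. Nearby homomorphisms from a semisimple Lie algebra are conjugate, by Whitehead's lemma. Hence $\varphi_i|_{\mathfrak k'}=0$ for large $i$. After conjugating $L_i$ by a right translation, $\iota_i$ is the inclusion on $\mathfrak k'$.

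Let $\mathfrak c$ be the centralizer of $\mathfrak k'$ in $\mathfrak g$. No nonzero vector of $\mathfrak p$ is fixed by $\mathfrak k$, so $\mathfrak z$ is maximal abelian in the compact Lie algebra $\mathfrak c$. The abelian subalgebra $\iota_i(\mathfrak z)\subset\mathfrak c$ has the same dimension, so it is conjugate to $\mathfrak z$ under $\exp\mathfrak c$. After a second conjugation by a right translation, $\iota_i(\mathfrak k)=\mathfrak k$.

These conjugations change neither $\varphi_i$ nor the fact that $\iota_i$ is almost isometric. Thus $M_i\cong G/L_i$ is a twisted symmetric space of slope $\|\varphi_i\iota_i^{-1}\|\to0$.

**Step 4. The special cases.**

- Suppose $\pi_2(M_i)$ is finite. As $G$ is 2-connected, $\pi_2(M_i)\cong\pi_1(L_i)$, which has rank $\dim\mathfrak z$. So $\mathfrak z=0$ and the slope is zero.
- Suppose $\chi(M_i)\ne0$. Chern–Gauss–Bonnet and the curvature bound give a lower volume bound. A subsequence then converges smoothly to a closed manifold diffeomorphic to $M_i$, with $\nabla\mathrm{Rm}=0$ and $\mathrm{Ric}=g$.
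- Suppose $n\in\{4,6\}$. If $\mathfrak z=0$, the slope is zero. Otherwise $X$ is the product of a Hermitian symmetric space and a simply connected manifold of dimension $0$, $2$ or $4$. Hence $\chi(X)>0$, and the Euler integrand of $X$ is a positive constant. So $\chi(M_i)>0$ for large $i$, and the previous case applies.

This contradiction proves Theorem A. ∎

**Recovering Seshadri's theorem.** Let $M$ be simply connected with $K^{\rm iso}\ge0$, $s>0$ and $|Z|\le\varepsilon(n)s$. Its de Rham factors have positive Ricci curvature, so those of dimension two or three are spheres. Every other factor satisfies (a). By [B1, Theorem 20] and [S2], such a factor is symmetric, biholomorphic to a complex projective space, or homeomorphic to a sphere. In the last case $\pi_2=0$ and Theorem A applies. Thus $M$ is diffeomorphic to a symmetric space.

## 7. Proof of Theorem B

**(1)** Give $G/L$ the submersion metric. Translating a point $x\in G$ to the identity replaces $\varphi$ by $\mathrm{Ad}_{x^{-1}}\varphi$, which has the same norm. By O'Neill's formula, the curvature of the quotient is a smooth function of the 1-jet of the vertical distribution. At the identity, this jet depends smoothly on the linear map $\varphi$ near $0$. Thus $|\mathrm{Rm}-R_X|\le C\|\varphi\|$ everywhere, in suitable frames. This gives the estimate, and the equivalence then follows from Theorem A.

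**(2)** *Dimensions $7$ and $n\ge9$.* We use Einstein metrics on circle bundles from the Wang–Ziller family [WZ]. For small $b\ge0$ put
$$a=\sqrt{1-b^2/2},\qquad\rho_1=1+a^2/2,\qquad\rho_2=1+b^2/2.$$
Give $\mathbb{CP}^2$ and $\mathbb{CP}^1$ the Fubini–Study metrics with Einstein constants $\rho_1,\rho_2$ and Kähler forms $\omega_1,\omega_2$. Consider a connection metric over their product with unit vertical form $\vartheta$ and $d\vartheta=a\omega_1+b\omega_2$. Its Ricci eigenvalues are
$$a^2+b^2/2,\qquad\rho_1-a^2/2,\qquad\rho_2-b^2/2,$$
and all three equal $1$.

Let $x,y$ be the standard generators of $H^2(\mathbb{CP}^2\times\mathbb{CP}^1;\mathbb Z)$. Then
$$[d\vartheta]=\frac{6\pi a}{\rho_1}\,x+\frac{4\pi b}{\rho_2}\,y.$$
For each large integer $k$ there is $b_k>0$, with $b_k\to0$, for which this class is proportional to $kx+y$. Choosing the fibre length accordingly gives an Einstein metric on the circle bundle $M_k$ with Euler class $kx+y$.

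This class is primitive, so $M_k$ is simply connected. The Gysin sequence gives $H^4(M_k;\mathbb Z)=\mathbb Z/k^2$. The curvature tensor depends continuously on $b$, and at $b=0$ it is that of $S^5\times S^2$. So the curvature operator of $M_k$ is $\ge-o(1)$.

The manifolds $M_k$, and $M_k\times S^{n-7}$ for $n\ge9$, realize infinitely many homotopy types. Only finitely many of these can be those of symmetric spaces.

*Dimensions $5$ and $8$.* For odd $k$, let the circle act on $S^3(2)\times S^3(\sqrt2)\subset\mathbb C^2\times\mathbb C^2$ with weights $(k,k;1,2)$. The action is free; call the quotient $N_k$. The generating field divided by $k$ converges smoothly to the Hopf field of the first factor. By O'Neill's formula, the curvature tensor of $N_k$ converges uniformly to that of $S^2(1)\times S^3(\sqrt2)$. This space has $\mathrm{Ric}=g$ and nonnegative curvature operator.

The manifold $N_k$ is simply connected with $\pi_2=\mathbb Z$. The Euler class $x$ of the circle bundle generates $H^2$, and $x^2\in H^4(N_k)=0$. The tangent bundle is stably the sum of the line bundles with the four given weights. Hence $w_2=(2k+3)x\ne0\pmod2$.

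On the other hand, a simply connected compact symmetric space with $\pi_2=\mathbb Z$ is the product of an irreducible Hermitian factor and a 2-connected space. If the generator of $H^2$ has square zero, the Hermitian factor is $S^2$, and the space is spin. So neither $N_k$ nor $N_k\times S^3$ is homotopy equivalent to a compact symmetric space.

**(3)** Choose a complete metric on $M\setminus\{\mathrm{pt}\}$ that is Euclidean outside a compact set. Flatten the round $S^n$ on a ball of radius $r$, keeping the curvature uniformly bounded and the metric round outside radius $2r$. Replace the flat ball by a copy of the compact part of the first metric, scaled by a fixed multiple of $r$. This gives metrics on $M$ with $\int E^p=O(r^{n-2p})\to0$ and $\int|\mathrm{Rm}|^p\ge c$. ∎
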